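# Extremal signatures from Cauchy's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Littmann and Spanier proved that sgn(AB) annihilates the integrable entire functions of exponential type 2τ for the weight 1/|E|², where E = A − iB is a suitable entire function of type τ. Their proof rests on Krein's theorem, Nevanlinna factorization and Hardy spaces. We give a short proof of the full theorem that uses none of these. We estimate E sharply on a single ray, rotate both halves of the real axis onto that ray, and finish by noting that two semicircles have the same length.

## 1. The theorem

Write $z=x+iy$ and $f^*(z)=\overline{f(\bar z)}$. The *type* of an entire function $f$ is $\limsup_{|z|\to\infty}|z|^{-1}\log^+|f(z)|$.

The setting is that of [LS, §3]. Let $M$ be an entire function of finite type $2\tau_0$, positive on $\mathbb R$, with

$$\int_{\mathbb R}\frac{\log^+M(x)}{1+x^2}\,dx<\infty. \tag{1}$$

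Let $M=UU^*$, where $U$ is entire of type $\tau_0$ and has no zeros in $y\ge0$. For $\tau\ge\tau_0$ and $\alpha\in\mathbb R$, put

$$E(z)=U(z)e^{-i(\tau-\tau_0)z-i\alpha}=A(z)-iB(z),$$

where $A$ and $B$ are entire and real on $\mathbb R$. Then $EE^*=M$, and $E$ has type at most $\tau$.

**Theorem** (Littmann–Spanier [LS, Theorem 1]). *If $F$ is entire of type at most $2\tau$ and $F/M\in L^1(\mathbb R)$, then*

$$\int_{\mathbb R}F(x)\operatorname{sgn}\bigl(A(x)B(x)\bigr)\,\frac{dx}{M(x)}=0. \tag{2}$$

*Moreover, $|\operatorname{sgn}(AB)|=1$ almost everywhere if $E$ is nonconstant, and in particular if $\tau>0$.*

These two properties say that $\operatorname{sgn}(AB)$ is an *extremal signature*. Such functions certify best approximations in $L^1(dx/M)$.

Three comments on the statement:

- The factor $U$ exists by Akhiezer's theorem [Le, p. 437]. It is part of the data defining $A$ and $B$. Our proof applies to any such factor and uses only the properties listed above.
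- As in [LS, Lemma 2], $2\tau_0$ is the exact type of $M$. An upper bound would not do: $M=U=1$, $\tau_0=1$, $\tau=2$, $\alpha=0$ and $F=\sin 2z\,(\sin z/z)^2$ would violate (2).
- The proviso on constant $E$ is necessary, because $E=1$ gives $AB=0$. Identity (2) is proved without it.

## 2. Previous work, and what is new

For $M=1$ the theorem is classical and essentially due to Krein [K1]. Logan described all extremal signatures in that case [Lo]. For weights of the present kind, Vinogradov and Gladkaya constructed the entire functions of least deviation from zero in the uniform and integral metrics [VG].

The simplest proof of the full theorem that I know of is the original one. Its last step is short, but the whole argument needs the following:

1. Krein's theorem on entire functions of bounded type [K2] and Nevanlinna's canonical factorization. Following Holt and Vaaler [HV], these place $F$ in the de Branges space $\mathcal H^1(E^2)$.
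2. The passage from that space to the Hardy space $H^1$, and the fact that $H^1$ functions have one-sided spectrum.
3. The Hermite–Biehler inequality $|E^*|<|E|$ in the upper half-plane.
4. The phase of $E$, the Fourier series of the square wave, and the uniform boundedness of its partial sums.

The series in item 4 can be summed to the arctangent of an inner function. Gorbachev uses this form in a related extremal problem [G, §4], again relying on the Hermite–Biehler inequality and on boundary-value theory.

**What is new is the proof, which uses none of items 1–4.** It rests on the observation that we need no uniform control of $F/E^2$ or $E^*/E$ in the half-plane. A lower bound for $E$ on the imaginary axis is enough for Cauchy's theorem to apply. In particular, nothing has to be proved about $F$: its integrability is used on the real axis, and its type is used everywhere else.

The individual devices are classical:

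- The estimate in Step 1 also follows from the theorems in item 1. We prove it directly.
- The contour rotation in Step 2 is familiar from the theory of the Borel transform, and the damping factor is that of Phragmén and Lindelöf.
- The idea of testing against powers of $E^*/E$ comes from [LS].
- Step 3 follows the usual proof of Löwner's lemma on inner functions.

## 3. Three textbook facts

A *quadrant* is a closed sector $Q=\{z:|\arg(z/\omega)|\le\pi/4\}\cup\{0\}$, where $|\omega|=1$. On it, the principal power $\rho(z)=(z/\omega)^{3/2}$ satisfies

$$\operatorname{Re}\rho(z)\ge\cos(3\pi/8)\,|z|^{3/2}\ge\tfrac13|z|^{3/2}. \tag{3}$$

**(a) Phragmén–Lindelöf principle.** *Let $s$ be upper semicontinuous on a quadrant and subharmonic inside it, with $s(z)\le C(1+|z|)$. If $s$ is bounded above on the two sides, then it is bounded above on the quadrant.*

To see this, apply the maximum principle to $s-\varepsilon\operatorname{Re}\rho$ and let $\varepsilon\to0$.

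**(b) Harnack's inequality at infinity.** *If $v\ge0$ is harmonic in $y>0$, then $c=\limsup_{t\to\infty}v(it)/t$ is finite and $v(z)\ge cy$.*

To see this, let $t\to\infty$ in Harnack's inequality for the half-plane:

$$v(z)\ge\frac{|z+it|-|z-it|}{|z+it|+|z-it|}\,v(it)\ge\frac{yt}{(|z|+t)^2}\,v(it).$$

**(c) Hadamard's minimum modulus estimate** [T, §8.7]. *If $f$ is entire of finite type and $f(0)\ne0$, then $|f(z)|\ge\exp(-|z|^{4/3})$ on a sequence of circles $|z|=r_n\to\infty$.*

This is the crude bound used to prove Hadamard's factorization theorem. Its short proof is recalled in the appendix.

## 4. Proof of the theorem

### Step 1. Growth on the imaginary axis

We show that

$$\liminf_{y\to+\infty}\frac{\log|E(iy)|}{y}\ge\tau. \tag{4}$$

The idea is that slower growth would make the type of $M$ less than $2\tau_0$.

Since $|U|^2=M$ on $\mathbb R$, condition (1) allows us to form the Poisson integral

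$$p(z)=\frac1\pi\int_{\mathbb R}\frac{y}{|z-t|^2}\log^+|U(t)|\,dt\qquad(y>0).$$

It is nonnegative and harmonic, and it extends continuously to $\mathbb R$ with values $\log^+|U|$. On the diagonals $|x|=y$ we have $|z-t|^2\ge(t^2+y^2)/3$. By dominated convergence, $p(z)=o(y)$ there as $y\to\infty$.

Fix $\sigma>\tau_0$. The functions $\log|U|-p-\sigma y$ and $\log|U^*|-p-\sigma y$ are bounded above on the real axis and on the positive imaginary axis. Applying (a) in the two upper quadrants gives a constant $C$ such that

$$\log|U|\le q\quad\text{and}\quad\log|U^*|\le q\quad\text{in }y\ge0,\qquad\text{where }q=C+p+\sigma y.$$

Since $U$ has no zeros there, $v=q-\log|U|$ is nonnegative and harmonic. Let $c$ be as in (b). Then

$$\log|M|=\log|U|+\log|U^*|\le 2q-v\le 2C+2p+(2\sigma-c)y.$$

Take any $b>2\sigma-c$. By the last estimate and the symmetry $|M(\bar z)|=|M(z)|$, the function

$$\log|M(z)|-b\max(|x|,|y|)$$

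is bounded above on all four diagonal rays. In each quadrant between these rays, $\max(|x|,|y|)$ is linear. So (a) gives

$$|M(z)|\le C'e^{\,b\max(|x|,|y|)}\qquad(z\in\mathbb C).$$

Liouville's theorem rules out $b<0$. Hence $M$ has type at most $b$, that is, $b\ge2\tau_0$. It follows that $2\sigma-c\ge2\tau_0$.

Finally, $\log|U(iy)|\ge C+\sigma y-v(iy)$, so

$$\liminf_{y\to+\infty}\frac{\log|U(iy)|}{y}\ge\sigma-c\ge2\tau_0-\sigma.$$

Let $\sigma\downarrow\tau_0$. Since $|E(iy)|=|U(iy)|e^{(\tau-\tau_0)y}$, we obtain (4).

### Step 2. Rotating the contour

Put $\Theta=E^*/E$, so that $|\Theta|=1$ on $\mathbb R$. We show that

$$\int_{\mathbb R}F\,\Theta^k\,\frac{dx}{M}=0\qquad\text{for every integer }k\ne0. \tag{5}$$

Replacing $F$ by $F^*$ and conjugating changes $k$ to $-k$, so we may assume $k\ge1$. Fix $\delta>0$ and set

$$g(z)=e^{i\delta z}\,\frac{F(z)E^*(z)^{k-1}}{E(z)^{k+1}}.$$

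This function is holomorphic on the closed upper half-plane, and the numerator $F(E^*)^{k-1}$ has type at most $(k+1)\tau$. Therefore:

- On $\mathbb R$ we have $g=e^{i\delta x}F\Theta^k/M$, which is integrable.
- By (4), $|g(iy)|\le e^{-\delta y+o(y)}$, so $g$ is integrable on the positive imaginary axis.
- By (c) applied to $E$, we have $|g|\le\exp(Cr_n^{4/3})$ on upper semicircles of radii $r_n\to\infty$.

Let $Q$ be either of the two upper quadrants, and let $\varepsilon>0$. Apply Cauchy's theorem to $ge^{-\varepsilon\rho}$ on $Q\cap\{|z|\le r_n\}$. By (3), the arc contributes at most

$$\tfrac\pi2r_n\exp\bigl(Cr_n^{4/3}-\tfrac\varepsilon3r_n^{3/2}\bigr),$$

which tends to $0$. So $ge^{-\varepsilon\rho}$ has the same integral from $0$ to infinity along both sides of $Q$. Letting $\varepsilon\to0$, dominated convergence gives the same for $g$. The two quadrants together yield

$$\int_0^{+\infty}g(z)\,dz=\int_0^{i\infty}g(z)\,dz=\int_0^{-\infty}g(z)\,dz.$$

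Thus $\int_{\mathbb R}g\,dx=0$. Letting $\delta\to0$ gives (5), again by dominated convergence.

### Step 3. Two semicircles

Let $\nu$ be the image of the finite complex measure $F\,dx/M$ under the map $\Theta$ from $\mathbb R$ to the unit circle. By (5), all Fourier coefficients of $\nu$ with nonzero index vanish. Trigonometric polynomials are dense in the continuous functions on the circle, so $\nu$ is a constant multiple of arc length.

On $\mathbb R$ we have $\Theta=(A+iB)^2/M$, and hence $\operatorname{Im}\Theta=2AB/M$. Therefore

$$\int_{\mathbb R}F\operatorname{sgn}(AB)\,\frac{dx}{M}=\nu\{\operatorname{Im}\zeta>0\}-\nu\{\operatorname{Im}\zeta<0\}=0.$$

This is (2).

It remains to check the last assertion. The zeros of $AB$ are isolated unless $A\equiv0$ or $B\equiv0$, that is, unless $E^*=\pm E$. In that case $E$ has no zeros at all. Being of finite type, it equals $ae^{\lambda z}$, and $E^*=\pm E$ makes $\lambda$ real. Condition (1) then forces $\lambda=0$. So $E$ is constant, and $\tau=0$ by (4). ∎

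**Remark.** Step 3 shows that, for every bounded Borel function $h$ on the circle,

$$\int_{\mathbb R}F\,h(\Theta)\,\frac{dx}{M}=\left(\frac1{2\pi}\int_0^{2\pi}h(e^{i\theta})\,d\theta\right)\int_{\mathbb R}F\,\frac{dx}{M}.$$

Thus $h(\Theta)$ is an extremal signature whenever $|h|=1$ and $h$ has mean zero.

## Appendix. The standard proof of (c)

Let $R$ be large, and let $P(z)=\prod_{j=1}^N(z-z_j)$, where the $z_j$ are the zeros of $f$ in $|z|\le3R$, listed with multiplicity. Jensen's formula gives $N=O(R)$. By comparing lengths, some $r\in[R,2R]$ is at distance at least $R/(2N+1)$ from every $|z_j|$. Hence $\log|P|\ge-O(R)$ on $|z|=r$.

The function $u=\log|f/P|$ is harmonic in $|z|<3R$. Since $|P|\ge1$ on $|z|=4R$, the maximum principle gives $u\le CR$ in that disc. Also,

$$u(0)\ge\log|f(0)|-N\log3R\ge-O(R\log R).$$

Harnack's inequality for $CR-u$ now gives $u\ge-O(R\log R)$ on $|z|\le2R$. So, for large $R$, we have $\log|f|\ge-O(r\log r)\ge-r^{4/3}$ on $|z|=r$. ∎

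## References

[G] D. V. Gorbachev, *The Nikolskii constant in odd dimensions*, arXiv:2608.15674 (2026).

[HV] J. J. Holt and J. D. Vaaler, *The Beurling–Selberg extremal functions for a ball in Euclidean space*, Duke Math. J. 83 (1996), 203–248.

[K1] M. G. Krein, *On the best approximation of continuous differentiable functions on the whole real axis*, Dokl. Akad. Nauk SSSR 18 (1938).

[K2] M. G. Krein, *A contribution to the theory of entire functions of exponential type*, Izv. Akad. Nauk SSSR Ser. Mat. 11 (1947), 309–326.

[Le] B. Ya. Levin, *Distribution of Zeros of Entire Functions*, revised ed., American Mathematical Society, 1980.

[Lo] B. F. Logan, *Properties of High-Pass Signals*, Ph.D. thesis, Columbia University, 1965.

[LS] F. Littmann and M. Spanier, *Extremal signatures*, Constr. Approx. 47 (2018), 339–356; arXiv:1609.03987. Numbering refers to the arXiv version.

[T] E. C. Titchmarsh, *The Theory of Functions*, 2nd ed., Oxford University Press, 1939.

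[VG] O. L. Vinogradov and A. V. Gladkaya, *Entire functions with the least deviation from zero in the uniform and the integral metrics with a weight*, St. Petersburg Math. J. 26 (2015), 867–879.
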